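\documentclass[a4paper,11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\leb}{\mathscr{L}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\scal}[2]{\langle #1 , #2 \rangle}

\begin{document}

\title{An elementary proof of the rigidity of metric measure spaces with Euclidean heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Carron and Tewodrose: a complete metric measure space whose heat kernel is given by the Euclidean formula is a Euclidean space with its Lebesgue measure. The argument relies on the Chapman-Kolmogorov identity at equal times, the parallelogram law and the uniqueness of the Fourier transform. It involves neither harmonic functions nor tangent cones.
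\end{abstract}

\tableofcontents

\section{Introduction}

On $\setR^n$, the heat equation is solved by integrating the initial datum against the kernel $(4\pi t)^{-n/2}e^{-|x-y|^2/4t}$. Only a distance and a dimension enter this expression, so on any metric space $(X,\dist)$ and for any $\alpha>0$ one may consider
\begin{equation}\label{eq:kernel}
p(x,y,t):=\frac{1}{(4\pi t)^{\alpha/2}}\,e^{-\frac{\dist^2(x,y)}{4t}} \qquad \forall x,y\in X,\ \forall t>0.
\end{equation}
When $X$ also carries a measure, Dirichlet forms provide a general notion of heat flow, and one can ask for which spaces \eqref{eq:kernel} is the kernel of such a flow. G.~Carron and D.~Tewodrose proved that there is no example besides the classical one \cite[Th.~1.1]{CT}. In the statement below, as in their article, $\mu$ is understood to be $\sigma$-finite with full support.

\begin{theorem}[Carron-Tewodrose]\label{th:main}
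Let $\mu$ be a non-negative regular Borel measure on a complete metric space $(X,\dist)$, and let $\alpha>0$. If \eqref{eq:kernel} is the heat kernel of a symmetric Dirichlet form $\cE$ on $(X,\mu)$, then $\alpha$ is an integer, $(X,\dist)$ is isometric to the Euclidean space $\setR^\alpha$, and $\mu$ coincides with the $\alpha$-dimensional Hausdorff measure.
\end{theorem}

The purpose of this note is to give an elementary proof of this result. We use the Dirichlet form only to obtain the Chapman-Kolmogorov identity at equal times,
\begin{equation}\label{eq:CK}
\int_X p(x,z,t)\,p(z,y,t)\di\mu(z)=p(x,y,2t) \qquad \forall x,y\in X,\ \forall t>0,
\end{equation}
and we then establish the following:

\begin{theorem}\label{th:CK}
Let $\mu$ be any non-negative Borel measure on a complete metric space $(X,\dist)$, and let $\alpha>0$. If the function \eqref{eq:kernel} satisfies \eqref{eq:CK}, then $\alpha$ is an integer and there is an isometry of $(X,\dist)$ onto $\setR^\alpha$ which sends $\mu$ to the Lebesgue measure.
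\end{theorem}

The only earlier proof of Theorem \ref{th:main} that we know of is the original one. It first shows that $\cE$ is regular and strongly local, and compares its intrinsic distance with $\dist$. This gives access to the Poincaré and Harnack inequalities, and then to the theorem of T.H.~Colding and W.P.~Minicozzi II on harmonic functions with polynomial growth \cite{CM}. In this way $X$ is mapped into a finite-dimensional vector space, where $\dist^2$ is represented by a quadratic form of unknown signature. The positivity of this form and the value of the dimension come last, from an analysis of the tangent cones at infinity.

Our proof goes in the opposite order, which makes all these tools unnecessary. It has three steps.

\begin{enumerate}
\item By \eqref{eq:CK}, the numbers $p(x,y,2t)$ are scalar products in $L^2(X,\mu)$. Letting $t\to+\infty$ shows at once that the quadratic form is non-negative, so $X$ embeds into an inner product space $E$.
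\item In $E$, a product of two Gaussians of equal width is a Gaussian centered at the midpoint. Letting $t\to0$ in \eqref{eq:CK} shows that this midpoint lies in $X$, so $X$ is convex.
\item For a base point $o$, the measure $p(o,\cdot,1/2)\mu$ has the Laplace transform of a standard Gaussian at every point of $X$. A convex set is large enough for this to determine the measure. The dimension of $E$, the measure $\mu$ and the equality $X=E$ all follow.
\end{enumerate}

Let us indicate where the ingredients come from. The first step is the classical argument of I.J.~Schoenberg \cite{Schoenberg}, which we reproduce in full. A.~Feragen, F.~Lauze and S.~Hauberg \cite{FLH} used it to show that a geodesic space on which all Gaussian kernels are positive definite is flat; no measure appears in their result. The idea of finding midpoints by letting $t\to 0$ in \eqref{eq:CK} is taken from \cite[Subsection 3.1]{CT}. There it requires the compactness of closed balls, whereas here the candidate midpoint already exists in $E$. Finally, Gaussian integrals are a standard tool in the study of uniformly distributed measures on $\setR^n$, see D.~Preiss \cite{Preiss} and B.~Kirchheim and D.~Preiss \cite{KirchheimPreiss}; the latter use them to describe the support, much as we do in the second step. Our contribution is to observe that Schoenberg's argument applies to this problem, and that the last two steps then complete the proof.

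Section 2 contains two routine lemmas, the first of which reduces Theorem \ref{th:main} to Theorem \ref{th:CK}. The first two steps are carried out in Section 3, and the third one in Section 4.

\section{Preliminaries}

All metric spaces are non-empty. We write $\leb^k$ for the Lebesgue measure of a $k$-dimensional Euclidean space, and we normalize the $k$-dimensional Hausdorff measure so that it equals $\leb^k$ there. The standard Gaussian measure of such a space is $(2\pi)^{-k/2}e^{-|v|^2/2}\di\leb^k(v)$. The push-forward of a measure $\nu$ by a map $f$ is denoted by $f_\sharp\nu$.

\medskip

\textbf{Heat kernel of a Dirichlet form.}

A symmetric Dirichlet form on $(X,\mu)$ generates a semi-group $(P_t)_{t>0}$ on $L^2(X,\mu)$ which is sub-Markovian: $0\le f\le1$ implies $0\le P_tf\le1$, see \cite[Sections 1.3 and 1.4]{FOT}. Saying that $p$ is its heat kernel means that each $p(\cdot,\cdot,t)$ is $(\mu\otimes\mu)$-measurable and that, for any $f\in L^2(X,\mu)$ and $t>0$,
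\[
P_tf(x)=\int_Xp(x,y,t)f(y)\di\mu(y)\qquad\text{for $\mu$-a.e.~$x\in X$.}
\]
In \cite{CT}, the validity of the Chapman-Kolmogorov identity at every pair of points is part of the background material. For completeness, we check that no exceptional set occurs.

\begin{lemma}\label{lem:CK}
Under the assumptions of Theorem \ref{th:main}, the identity \eqref{eq:CK} holds.
\end{lemma}

\begin{proof}
Fix $t>0$ and call $q(x,y)$ the left-hand side of \eqref{eq:CK}. Let $(A_j)_j$ be sets of finite measure increasing to $X$. From $P_t1_{A_j}\le1$ and monotone convergence, we get $\int_Xp(o,z,t)\di\mu(z)\le1$ for $\mu$-a.e.~$o\in X$. Fix one such point $o$; its existence shows that balls have finite measure. The inequality $\dist^2(x,z)\ge\frac12\dist^2(o,z)-\dist^2(o,x)$ and the same one for $y$ give
\[
p(x,z,t)\,p(z,y,t)\le(4\pi t)^{-\alpha/2}\,e^{\frac{\dist^2(o,x)+\dist^2(o,y)}{4t}}\,p(o,z,t),
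\]
so $q$ is finite and continuous by dominated convergence. For any ball $B$, the equality $P_tP_t1_B=P_{2t}1_B$ and Tonelli's theorem yield
\[
\int_B\big(q(x,y)-p(x,y,2t)\big)\di\mu(y)=0\qquad\text{for $\mu$-a.e.~$x\in X$.}
\]
If the continuous function $q-p(\cdot,\cdot,2t)$ were non-zero at some point, it would have a strict sign on a product of balls $B'\times B$. Since balls have positive measure, this would contradict the last equality.
\end{proof}

\begin{remark}
The convention that $\mu$ has full support is used only in this lemma. It cannot be dropped from Theorem \ref{th:main}: consider $X=\setR^2$, $\alpha=1$ and the length measure of a line.
\end{remark}

\textbf{Laplace transform.}

We shall need the following well-known characterization of the Gaussian measure.

\begin{lemma}\label{lem:Laplace}
Let $\nu$ be a non-negative Borel measure on $\setR^k$ with $\int e^{|v|^2/4}\di\nu(v)<+\infty$. If
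\[
\int_{\setR^k}e^{\scal{\xi}{v}}\di\nu(v)=e^{|\xi|^2/2}
\]
for all $\xi$ in a non-empty open subset of $\setR^k$, then $\nu$ is the standard Gaussian measure.
\end{lemma}

\begin{proof}
For $\zeta\in\setC^k$ we have $|e^{\sum_j\zeta_jv_j}|\le e^{|\zeta|^2}e^{|v|^2/4}$, so the function
\[
\zeta\mapsto\int_{\setR^k}e^{\sum_j\zeta_jv_j}\di\nu(v)-e^{\frac12\sum_j\zeta_j^2}
\]
is entire. It vanishes on an open subset of $\setR^k$, so its Taylor series at a point of this set is zero, and it vanishes on $\setC^k$. Restricting to $i\setR^k$, we see that $\nu$ and the standard Gaussian measure are finite measures with the same Fourier transform. Hence they are equal.
\end{proof}

\section{First consequences of the Chapman-Kolmogorov identity}

From now on, $(X,\dist,\mu)$ and $\alpha$ are as in Theorem \ref{th:CK}. In this section we realize $X$ as a closed convex subset of an inner product space. With $\lambda=1/(4t)$, the identity \eqref{eq:CK} reads
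\begin{equation}\label{eq:key}
\int_Xe^{-\lambda\dist^2(x,z)}\,e^{-\lambda\dist^2(y,z)}\di\mu(z)=\Big(\frac{\pi}{2\lambda}\Big)^{\alpha/2}e^{-\frac\lambda2\dist^2(x,y)}\qquad\forall x,y\in X,\ \forall\lambda>0.
\end{equation}
Note that $X$ is not a single point, for otherwise the left-hand side would not depend on $\lambda$.

\subsection{The quadratic form $Q$ and the embedding $H$}

Fix a base point $o\in X$.

\begin{lemma}\label{lem:embedding}
There exist a real inner product space $E$ and an isometric embedding $H:X\to E$ such that $H(o)=0$ and $E$ is the linear span of $H(X)$.
\end{lemma}

\begin{proof}
Let $W$ be the vector space of finitely supported functions $c:X\to\setR$ with $\sum_xc(x)=0$. Consider on $W$ the quadratic form
\[
Q(c):=-\frac12\sum_{x,y}c(x)c(y)\,\dist^2(x,y).
\]
For any $c\in W$, by \eqref{eq:key} and a Taylor expansion as $\lambda\to0$,
\[
0\le\Big(\frac{2\lambda}{\pi}\Big)^{\alpha/2}\int_X\Big(\sum_xc(x)e^{-\lambda\dist^2(x,z)}\Big)^2\di\mu(z)
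=\sum_{x,y}c(x)c(y)e^{-\frac\lambda2\dist^2(x,y)}=\lambda Q(c)+O(\lambda^2).
\]
Thus $Q\ge0$. By the Cauchy-Schwarz inequality, $\{Q=0\}$ is a subspace of $W$ and $Q$ induces the squared norm of an inner product on $E:=W/\{Q=0\}$. Write $\delta_x$ for the characteristic function of $\{x\}$, and let $H(x)$ be the class of $\delta_x-\delta_o$. These vectors span $E$, and
\[
|H(x)-H(y)|^2=Q(\delta_x-\delta_y)=\dist^2(x,y)\qquad\forall x,y\in X.\qedhere
\]
\end{proof}

We henceforth identify $X$ with $H(X)$, so that $0\in X\subset E$. Being complete, $X$ is closed in $E$. We do not need $E$ to be complete.

\subsection{Convexity}

\begin{lemma}\label{lem:convex}
The set $X$ is convex, and for any $m\in X$,
\begin{equation}\label{eq:mass}
\int_Xe^{-\lambda|m-z|^2}\di\mu(z)=\Big(\frac\pi\lambda\Big)^{\alpha/2}\qquad\forall\lambda>0.
\end{equation}
\end{lemma}

\begin{proof}
Take $x,y\in X$ and set $m:=(x+y)/2\in E$. Insert the parallelogram law
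\[
|x-z|^2+|y-z|^2=2|m-z|^2+\tfrac12|x-y|^2
\]
into \eqref{eq:key}. The factor $e^{-\lambda|x-y|^2/2}$ cancels, and replacing $2\lambda$ with $\lambda$ gives \eqref{eq:mass} for this point $m$. The case $x=y$ is the second assertion.

Set $r:=\inf_{z\in X}|m-z|$. For any $\lambda\ge1$,
\[
\Big(\frac\pi\lambda\Big)^{\alpha/2}=\int_Xe^{-\lambda|m-z|^2}\di\mu(z)\le e^{-(\lambda-1)r^2}\int_Xe^{-|m-z|^2}\di\mu(z)=e^{-(\lambda-1)r^2}\pi^{\alpha/2}.
\]
Letting $\lambda\to+\infty$ forces $r=0$, so $m\in X$. Thus the closed set $X$ contains the midpoint of any two of its points, hence it is convex.
\end{proof}

\section{Identification with the Euclidean space}

In this section we finish the proof by studying the measure
\[
\di\gamma(z):=(2\pi)^{-\alpha/2}e^{-|z|^2/2}\di\mu(z)
\]
on $X$. Applying \eqref{eq:mass} with $m=x$ and $\lambda=1/2$, and expanding the square, we get
\begin{equation}\label{eq:Laplace}
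\int_Xe^{\scal{x}{z}}\di\gamma(z)=e^{|x|^2/2}\qquad\forall x\in X.
\end{equation}
Applying it with $m=0$ and $\lambda=1/4$, we get
\begin{equation}\label{eq:moment}
\int_Xe^{|z|^2/4}\di\gamma(z)=2^{\alpha/2}.
\end{equation}

\subsection{Gaussian projections}

\begin{lemma}\label{lem:Gaussian}
Let $V\subset E$ be the span of linearly independent points $x_1,\dots,x_k\in X$, and let $\Pi:E\to V$ be the orthogonal projection. Then $\Pi_\sharp\gamma$ is the standard Gaussian measure of $V$.
\end{lemma}

\begin{proof}
The projection exists because $V$ is finite-dimensional. Set $\nu:=\Pi_\sharp\gamma$. Since $|\Pi z|\le|z|$, \eqref{eq:moment} gives $\int_Ve^{|v|^2/4}\di\nu(v)<+\infty$. Since $\scal{x}{\Pi z}=\scal{x}{z}$ for $x\in V$, \eqref{eq:Laplace} gives
\[
\int_Ve^{\scal{x}{v}}\di\nu(v)=e^{|x|^2/2}\qquad\forall x\in X\cap V.
\]
By Lemma \ref{lem:convex}, $X\cap V$ contains the simplex with vertices $0,x_1,\dots,x_k$, which has non-empty interior in $V$. The result follows from Lemma \ref{lem:Laplace}.
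\end{proof}

\subsection{Equality $\dim E=\alpha$}

For any $V$ as in Lemma \ref{lem:Gaussian}, this lemma and \eqref{eq:moment} yield
\begin{equation}\label{eq:dim}
2^{k/2}=\frac{1}{(2\pi)^{k/2}}\int_Ve^{-|v|^2/4}\di\leb^k(v)=\int_Xe^{|\Pi z|^2/4}\di\gamma(z)\le\int_Xe^{|z|^2/4}\di\gamma(z)=2^{\alpha/2}.
\end{equation}
So a linearly independent subset of $X$ has at most $\alpha$ elements. As $X$ spans $E$, the dimension $n$ of $E$ is finite and we may choose $V=E$. Then $\Pi$ is the identity, so equality holds in \eqref{eq:dim} and $n=\alpha$.

\subsection{Conclusion}

View $\mu$ and $\gamma$ as measures on $E$ giving no mass to $E\setminus X$. Lemma \ref{lem:Gaussian} with $V=E$ states that
\[
(2\pi)^{-\alpha/2}e^{-|z|^2/2}\di\mu(z)=(2\pi)^{-n/2}e^{-|z|^2/2}\di\leb^n(z).
\]
Since $n=\alpha$, this means that $\mu=\leb^n$. In particular the open set $E\setminus X$ is Lebesgue negligible, hence empty. Therefore $H$ is an isometry of $(X,\dist)$ onto the $\alpha$-dimensional Euclidean space $E$, and it sends $\mu$ to the Lebesgue measure. This proves Theorem \ref{th:CK}. As isometries preserve Hausdorff measures, Theorem \ref{th:main} follows by Lemma \ref{lem:CK}.\qed

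\end{document}
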